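\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}[1]{{\protect\underline{#1}}}
\newcommand{\mZ}{\m{\Z}}
\newcommand{\mR}{\m{R}}
\newcommand{\mM}{\m{M}}
\newcommand{\mB}{\m{B}}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cp}[1]{C_{p^{#1}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\newcommand{\EM}{Eilenberg--Mac~Lane}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

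\title[Slices of all $RO(G)$-graded suspensions]{The slices of all $RO(G)$-graded suspensions of $H\mZ$ for cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the slice tower of $S^V\wedge H\mZ$ for every finite cyclic group and every virtual representation $V$. Each slice cover is the homotopy limit of an explicit zigzag of representation suspensions of $H\mZ$, and each slice is a representation suspension of an explicit two-term complex of Mackey functors. The results are integral and include the prime $2$. With invertible modules in place of representation spheres, they hold for all finite groups with cyclic Sylow subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The slice filtration organizes the computations in the work of Hill, Hopkins and Ravenel on the Kervaire invariant \cite{HHR}. It is an analogue of the Postnikov filtration for genuine $G$-spectra, in which dimension is measured by the spheres of the regular representations $\rho_H$ of the subgroups of $G$. We use its regular form, due to Ullman \cite{Ullman}.

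\begin{definition}
Write $Y\geq n$ if the $G$-spectrum $Y$ can be built, by colimits and extensions, from the spectra $G_+\wedge_H S^{k\rho_H}$ with $k|H|\geq n$. Write $Y<n$ if $[S^{k\rho_H+r},Y]^H=0$ whenever $k|H|\geq n$ and $r\geq 0$.
\end{definition}

Suspension by $\rho_G$ only reindexes the resulting tower. Other suspensions can change it completely, even when it has a single layer, and the basic test case is $S^V\wedge H\mZ$. For $G=\Cp{N}$ with $p$ odd, Hill, Hopkins and Ravenel found its slices when $V$ is a multiple of a faithful character \cite{HHRsusp}, and Yarnall did so when $V$ is a trivial representation \cite{Yarnall}. Arbitrary $V$ has been treated for $C_p$ by Angeltveit, who allows any coefficient Mackey functor \cite{Angeltveit}, and for $C_{pq}$ with $p\neq q$ odd by Ghosh \cite{Ghosh}. Hill and Yarnall express the slices of any $C_p$-spectrum through its homotopy Mackey functors \cite{HY}, and Wilson gives an algebraic description of the categories of slices for any group \cite{Wilson}. Recently Ghosh and Kumar located the lowest and highest slices of $S^V\wedge H\mM$ for every finite group \cite{GK}. As far as we know, the tower for general $V$ has not been determined for any $\Cp{N}$ with $N\geq2$.

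This paper determines it for every finite cyclic group and every $V\in RO(G)$. Theorem~\ref{thm:tower} writes each slice cover as the homotopy limit of a zigzag of representation suspensions of $H\mZ$, given by a simple recursion in the numbers $\dim V^H$. Theorem~\ref{thm:slices} writes each slice as
\[
S^W\wedge\fib\Big(\bigvee_s H\mB_s\longrightarrow\bigvee_s H\mB_{s-1/2}\Big),
\]
with $W$, the map, and the Mackey functors $\mB_t$ all explicit. The values of each $\mB_t$ are cyclic groups. When $|G|$ is odd, the slice is a suspension of a single \EM{} spectrum (Corollary~\ref{cor:EM}); we show that this fails for $C_8$. Corollary~\ref{cor:nonzero} says exactly which slices are nonzero. The zigzags also explain a contrast observed in \cite{HHRsusp}: the slice covers are representation suspensions of $H\mZ$ in that paper, while in \cite{Yarnall} the slice sections are.

The zero slice of $S^V\wedge H\mZ$ is $H\m{\pi}_{-V}H\mZ$, so any answer must contain the $RO(G)$-graded homotopy Mackey functors of $H\mZ$. For cyclic groups these are known, by work of Zeng \cite{Zeng}, Ayala, Mazel-Gee and Rozenblyum \cite{AMGR} and others, and in full generality by Zhang \cite{Zhang}. We do not use those computations. Our starting point is the idea, from \cite{HHRsusp} and \cite{Yarnall}, of moving through the tower by exchanging one character for another.

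We make one standing assumption. \emph{The group $G$ is finite, $R$ is $\Z$ or a localization $\Z_{(p)}$, and the Sylow $p$-subgroups of $G$ are cyclic for every prime $p$ that is not invertible in $R$.} All primes considered below are non-invertible in $R$. We do not treat noncyclic Sylow subgroups, for which see \cite{GK} and its references, and we do not compute slice differentials.

\subsection{Groups and representations}
Let $\Pi$ be the set of primes that divide $|G|$ and are not invertible in $R$. For each $p$, choose a Sylow subgroup $G_p$, of order $p^{N_p}$, and let $\Cp{j}$ be its subgroup of order $p^j$. Fix an integer $N\geq1$ with $N\geq N_p$ for all $p$. We write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$.

For a cyclic group of order $c$ with generator $\gamma$, let $\lambda(k)$ be the complex character $\gamma\mapsto e^{2\pi ik/c}$. If $k$ divides $c$, its kernel has order $k$.

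A \emph{module} is an $H\mR$-module in $G$-spectra. We write $\otimes$ for the smash product over $H\mR$ and $\one$ for its unit. Throughout, $V\in RO(G)$ is arbitrary and
\[
X=S^V\wedge H\mR,\qquad d=\dim V,\qquad d_j=\dim V^{\Cp{j}},\qquad \nu_j=\ceil{n/p^j},
\]
where $n$ is the slice dimension under consideration. The prime $p$ is usually left out of the notation. To work \emph{at $p$} is to localize at $p$ and restrict to $G_p$. We then write $\mM(j)$ for the value of a Mackey functor $\mM$ at $G_p/\Cp{j}$.

\subsection{The slice filtration}
The following facts are in \cite[\S4]{HHR} and \cite{Ullman}. Every $Y$ lies in a unique cofiber sequence
\[
P_nY\to Y\to P^{n-1}Y
\]
with $P_nY\geq n$ and $P^{n-1}Y<n$. The slice $P^n_nY$ is the cofiber of $P_{n+1}Y\to P_nY$, and it is both $\geq n$ and $<n+1$. Restriction and induction preserve both kinds of inequality. The spectra that are $\geq0$ and $<1$ are the \EM{} spectra.

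The original filtration of \cite{HHR}, which is the one used in \cite{HHRsusp} and \cite{Yarnall}, has $n$-slice $\Sigma^{-1}P^{n+1}_{n+1}\Sigma Y$. Since $V$ is arbitrary, our results cover that filtration too.

We also need the following criterion of Hill and Yarnall, in which $\Phi^H$ denotes geometric fixed points.

\begin{theorem}[{\cite[Theorem A]{HY}}]\label{thm:HY}
We have $Y\geq n$ if and only if $\pi_q\Phi^HY=0$ for all $H\subset G$ and all $q<n/|H|$.
\end{theorem}

\section{Bredon homology computations}

The material in this section is standard. The pairing of geometric fixed points with a dual functor is the stratified point of view of \cite{Wilson}.

\subsection{Two fixed point functors}
Let $H=\Cp{j}$ with $j\geq1$, let $H'=\Cp{j-1}$, and let $\lambda$ be the character $\lambda(p^{j-1})$ of $H$. For an $H$-spectrum $Y$, put
\[
\Phi^jY=(S^{\infty\lambda}\wedge Y)^H,\qquad \Psi^jY=F(S^{\infty\lambda},Y)^H.
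\]
Thus $\Phi^j=\Phi^H$. Let $\Phi^0Y$ and $\Psi^0Y$ both be the underlying spectrum.

\begin{lemma}\label{lem:basic}
Let $j\geq 1$.
\begin{enumerate}
\item[(a)] If $Y$ restricts to zero on $H'$, then $\Psi^jY\simeq Y^H\simeq\Phi^jY$.
\item[(b)] For $U\in RO(H)$, both functors turn $S^U\wedge-$ into suspension by $\dim U^H$, naturally in $Y$.
\item[(c)] For a Mackey functor $\mM$, the groups $\pi_q\Phi^jH\mM$ and $\pi_{-q}\Psi^jH\mM$ are the $q$th homology and cohomology of the complexes
\begin{gather*}
\mM(j)\xleftarrow{\tr}\mM(j-1)\xleftarrow{1-\gamma}\mM(j-1)\xleftarrow{\eta}\mM(j-1)\xleftarrow{1-\gamma}\cdots,\\
\mM(j)\xrightarrow{\res}\mM(j-1)\xrightarrow{1-\gamma}\mM(j-1)\xrightarrow{\eta}\mM(j-1)\xrightarrow{1-\gamma}\cdots,
\end{gather*}
where $\eta=1+\gamma+\dots+\gamma^{p-1}$.
\item[(d)] If $\m{\pi}_qY=0$ for $q<r$, then $\pi_r\Phi^jY$ is the cokernel of the transfer from $H'$ to $H$ in $\m{\pi}_rY$. If $\m{\pi}_qY=0$ for $q>r$, then $\pi_r\Psi^jY$ is the kernel of the restriction.
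\end{enumerate}
\end{lemma}

\begin{proof}
The space $S^{\infty\lambda}$ is obtained from $S^0$ by attaching one cell of type $H/H'$ in each positive dimension, as in the periodic resolution for $H/H'$. This gives (a), (c) and (d). Part (b) holds because $S^{\infty\lambda}\wedge S^U\simeq S^{\infty\lambda}\wedge S^{\dim U^H}$, and likewise for $-U$.
\end{proof}

For the constant Mackey functor, the differentials in (c) are $p,0,p,0,\dots$ and $1,0,p,0,p,\dots$. This gives the one computation we need.

\begin{corollary}\label{cor:point}
Let $j\geq1$, $Y=S^U\wedge H\mZ_{(p)}$ and $w=\dim U^{\Cp{j}}$. Then $\pi_*\Phi^jY$ is $\F_p$ in degrees $w,w+2,w+4,\dots$, and $\pi_*\Psi^jY$ is $\F_p$ in degrees $w-3,w-5,\dots$. Both vanish in all other degrees.
\end{corollary}

\subsection{Criteria for slice dimension}

\begin{lemma}\label{lem:criterion}
Let $Y$ be a $G_p$-spectrum. Then $Y\geq n$ if and only if $\pi_q\Phi^jY=0$ for $q<\nu_j$, and $Y<n$ if and only if $\pi_q\Psi^jY=0$ for $q\geq\nu_j$. In both conditions $0\leq j\leq N_p$.
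\end{lemma}

\begin{proof}
The first claim is Theorem~\ref{thm:HY}. It shows that the $\Cp{j}$-spectrum $S^{\infty\lambda}\wedge S^q$ is $\geq n$ when $q\geq\nu_j$, so $Y<n$ implies the vanishing of $\pi_q\Psi^jY$.

For the converse, we may assume by induction that $Y$ is $<n$ on $H'=\Cp{j-1}$. Let $H=\Cp{j}$ and $Z=S^{k\rho_H+r}$, with $k\geq\nu_j$ and $r\geq0$. Consider the cofiber sequence
\[
S(\infty\lambda)_+\wedge Z\to Z\to S^{\infty\lambda}\wedge Z.
\]
The maps from the last term to $Y$ form the group $\pi_{k+r}\Psi^jY=0$. The first term is a colimit of copies of $H/H'_+\wedge Z$, and $F(Z,Y)^{H'}$ has homotopy only in negative degrees. So the first term has no nonzero maps to $Y$ either, and $[Z,Y]^H=0$.
\end{proof}

\begin{lemma}\label{lem:Sylow}
For a module $Y$, each of the conditions $Y\simeq0$, $Y\geq n$ and $Y<n$ holds if and only if it holds at $p$ for every $p$.
\end{lemma}

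\begin{proof}
By Theorem~\ref{thm:HY} and the definitions, each condition is the vanishing of a family of $R$-modules whose formation commutes with localization. So we may assume that $Y$ is $p$-local. The composite $Y\to G/G_{p+}\wedge Y\to Y$ of transfer and projection is multiplication by $[G:G_p]$. Hence $Y$ is a retract of the spectrum induced from its restriction to $G_p$.
\end{proof}

\section{Some invertible \texorpdfstring{$H\mR$}{HR}-modules}

\subsection{Forms of \texorpdfstring{$\mR$}{R}}
All the modules in our towers are indexed by the following data.

\begin{definition}
A \emph{height} is an integer-valued function $f(p,j)$, defined for $p\in\Pi$ and $0\leq j\leq N_p$. We write $f(j)$ when $p$ is understood. A height $u$ is \emph{admissible} if every difference $u(j)-u(j-1)$ is $0$ or $1$. In that case $\mR(u)$ is the sub-Mackey functor of the constant functor $\m{\Q}$ given by
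\[
\mR(u)(G/K)=\Big(\prod_{p\in\Pi}p^{u(p,\,v_p|K|)}\Big)R.
\]
\end{definition}

Admissibility says exactly that these groups are closed under restriction and transfer. If $u\geq u'$, then $\mR(u)\subset\mR(u')$.

\begin{lemma}\label{lem:recognize}
Let $u$ be admissible with $u(p,0)=0$ for all $p$. Let $Y$ be a module with underlying spectrum $HR$, and suppose that $G$ acts trivially on the underlying $\pi_0$. Suppose that at each $p$ we have $Y\simeq S^U\wedge H\mZ_{(p)}$ for some $U$ with
\[
\dim U=0,\qquad \dim U^{\Cp{j}}=2\big(u(j)-u(j-1)\big)\quad(1\leq j\leq N_p).
\]
Then $Y\simeq H\mR(u)$.
\end{lemma}

\begin{proof}
Corollary~\ref{cor:point} and Lemmas~\ref{lem:criterion} and~\ref{lem:Sylow} show that $Y\geq0$ and $Y<1$, so $Y\simeq H\mM$. Restriction to the trivial group is a map $\mM\to\mR$. We claim that it is injective with image $\mR(u)$. By Lemma~\ref{lem:Sylow} we can check this at $p$, and we use induction on $j$. The inductive hypothesis makes the Weyl action on $\mM(j-1)$ trivial.

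Since $\pi_0\Psi^jY=0$, the restriction $\mM(j)\to\mM(j-1)$ is injective. If $u(j)=u(j-1)$, then $\pi_{-1}\Psi^jY=0$, so the restriction is also onto. Otherwise $\pi_0\Phi^jY=0$, so the transfer is onto, and the restriction has the same image as $\res\circ\tr=p$.
\end{proof}

For $p\in\Pi$ and $0\leq j\leq N_p+1$, let $\m{I}_{p,j}\subset\mR$ take the value $pR$ at $G/K$ if $p^j$ divides $|K|$, and $R$ otherwise. Put $L_{p,j}=H\m{I}_{p,j}$. The inclusions give maps
\[
L_{p,0}\to L_{p,1}\to\dots\to L_{p,N_p+1}=\one,
\]
and $L_{p,0}$ is equivalent to $\one$. For cyclic $p$-groups the next result is contained in \cite{HHRsusp} and \cite{Zeng}.

\begin{proposition}\label{prop:L}
The modules $L_{p,j}$ are invertible. If $G$ is cyclic and $1\leq j\leq N_p$, then
\[
L_{p,j}\simeq S^{\lambda(p^j)-\lambda(p^{j-1})}\wedge H\mR.
\]
\end{proposition}

\begin{proof}
The virtual representation shown is orientable. Its fixed points have dimension $2$ for $\Cp{j}$ and dimension $0$ for every other subgroup of prime power order. So the second claim follows from Lemma~\ref{lem:recognize}.

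For general $G$, write $L=L_{p,j}$ and let $L^\vee$ be its dual. The cofiber of $L\to\one$ is killed by $p$, and hence so is the cofiber of $\one\to L^\vee$. Thus the evaluation $L\otimes L^\vee\to\one$ is an equivalence at every prime other than $p$. It is an equivalence at $p$ by the cyclic case. Now apply Lemma~\ref{lem:Sylow}.
\end{proof}

\subsection{Twisting by a height}
For $0\leq j\leq N_p$, let $J_{p,j}=L_{p,j}\otimes L_{p,j+1}^{-1}$, and let $\theta_{p,j}\colon J_{p,j}\to\one$ be the map induced by the inclusion. Tensoring $\theta_{p,j}$ with the powers of $J=J_{p,j}$ gives a sequence
\[
\cdots\to J^{2}\to J\to\one\to J^{-1}\to\cdots.
\]
The tensor product of these sequences is a functor
\[
\cO(f)=\bigotimes_{p,j}J_{p,j}^{f(p,j)}
\]
from the poset of heights to the $\infty$-category of modules. It has an arrow $\cO(f)\to\cO(g)$ whenever $f\geq g$, and $\cO(h+f)\simeq\cO(h)\otimes\cO(f)$ naturally in $f$. Put
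\[
X(f)=X\otimes\cO(f).
\]

As an object, $\cO(f)$ is the tensor product of the modules $L_{p,j}^{f(p,j)-f(p,j-1)}$ with $1\leq j\leq N_p$. For cyclic $G$ we therefore have $X(f)\simeq S^{V(f)}\wedge H\mR$, where
\begin{equation}\label{eq:Vf}
V(f)=V+\sum_{p\in\Pi}\sum_{j=1}^{N_p}\big(f(p,j)-f(p,j-1)\big)\big(\lambda(p^j)-\lambda(p^{j-1})\big).
\end{equation}

For any $G$, the maps $\theta_{q,j}$ with $q\neq p$ are equivalences at $p$. So at $p$ only the function $f(p,-)$ matters, and $X(f)$ has the form $S^U\wedge H\mZ_{(p)}$ with $\dim U=d$ and
\[
\dim U^{\Cp{j}}=d_j+2\big(f(j)-f(j-1)\big).
\]
We call this number the \emph{weight} of $X(f)$ at $j$. On underlying spectra, $\theta_{p,0}$ has degree $p$ and the other $\theta_{p,j}$ are equivalences.

\begin{proposition}\label{prop:admissible}
On admissible heights, $\cO$ is equivalent to the functor $u\mapsto H\mR(u)$ that sends arrows to inclusions.
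\end{proposition}

\begin{proof}
The underlying homotopy groups of the $\cO(u)$ form the diagram of inclusions among the groups $\prod_pp^{u(p,0)}R$. By Lemma~\ref{lem:recognize}, each $\cO(u)$ is an \EM{} module, and restriction to the trivial group identifies its Mackey functor with $\mR(u)$. The \EM{} modules form an ordinary category, and a map between two of the $\mR(u)$ is determined by its underlying map.
\end{proof}

The effect of changing a height in one place is very local.

\begin{lemma}\label{lem:local}
Work at $p$.
\begin{enumerate}
\item[(a)] Let $f\geq g$ and $1\leq j\leq N_p$. The map $X(f)\to X(g)$ is an isomorphism on $\pi_*\Phi^j$ and $\pi_*\Psi^j$ if $f$ and $g$ agree at $j-1$ and at $j$. It is zero on both if $f(j-1)>g(j-1)$.
\item[(b)] If $D_i$ is the cofiber of $\theta_{p,i}$, then $D_i\otimes D_l\simeq0$ whenever $|i-l|\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
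The map in (a) is a composite of representation suspensions of the maps $L_{p,i}\to L_{p,i+1}$, with $f(i)-g(i)$ factors for each $i$. By Lemma~\ref{lem:basic}(b), it suffices to examine these maps. The inclusion $\m{I}_{p,i}\subset\m{I}_{p,i+1}$ is an isomorphism except at $\Cp{i}$. So it is an isomorphism on the complexes of Lemma~\ref{lem:basic}(c) unless $i$ is $j-1$ or $j$.

If $i=j-1$, then the map of complexes is $p\Z_{(p)}\subset\Z_{(p)}$ in every positive degree. The target $L_{p,j}$ has weight $2$ at $j$, so its homology and cohomology are killed by $p$ and vanish in degree $0$. The induced maps are therefore zero. This proves (a).

We have just seen that $\Phi^jD_i\simeq0$ unless $j$ is $i$ or $i+1$, and this is also true for $j=0$. Geometric fixed points commute with relative smash products and jointly detect zero, which gives (b).
\end{proof}

\section{The slice tower of \texorpdfstring{$S^V\wedge H\mR$}{a suspension}}

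\subsection{A sequence of heights}
Fix $n\in\Z$. The slice conditions of Lemma~\ref{lem:criterion} favor the weight $\nu_j+1$ at $j$. Weights change in steps of two, so this value may be out of reach, and then we must choose between $\nu_j$ and $\nu_j+2$. The following recursion makes the choices.

\begin{definition}\label{def:f}
For each $p\in\Pi$, let
\[
b_j=\frac{\nu_j+1-d_j}{2}\quad(1\leq j\leq N_p),\qquad b_j=0\quad(j>N_p).
\]
For integers $s,j\geq0$, let
\[
g^-_s(j)=\sum_{s<i\leq j}\floor{b_i},\qquad g^+_s(j)=\sum_{s<i\leq j}\ceil{b_i}.
\]
Put $f_{-1}(j)=-\infty$ if $n\leq d$ and $f_{-1}(j)=+\infty$ if $n>d$. For $s\geq0$, let
\[
f_s(j)=\text{the point of }[g^-_s(j),g^+_s(j)]\text{ nearest to }f_{s-1}(j).
\]
For $s\geq1$, let $f_{s-1/2}=\min(f_{s-1},f_s)$. Letting $p$ vary and taking $j\leq N_p$, we regard each $f_t$ with $t\geq0$ as a height.
\end{definition}

This recursion is familiar elsewhere as the play operator of hysteresis theory. A nearest-point rule for fixed point dimensions is also used, for the Klein four-group, in \cite{GK}.

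A prime on any symbol will denote the same quantity with $n+1$ in place of $n$. We have $\nu'_j=\nu_j+1$ if $p^j$ divides $n$, and $\nu'_j=\nu_j$ otherwise. Put
\[
\mu^-_j=d_j+2\floor{b_j}\in\{\nu_j,\nu_j+1\},\qquad \mu^+_j=d_j+2\ceil{b_j}\in\{\nu_j+1,\nu_j+2\}.
\]

\begin{lemma}\label{lem:heights}
The functions $f_s$, for integers $s\geq0$, have the following properties.
\begin{enumerate}
\item[(a)] We have $f_s(j)=0$ for $j\leq s$, and $f_N=0$.
\item[(b)] We have $f'_s\geq f_s$.
\item[(c)] Let $s\geq1$. If $b_s\geq0$ then $f_{s-1}\geq f_s$, and if $b_s\leq0$ then $f_{s-1}\leq f_s$.
\item[(d)] Let $s<j$, and consider the last change of value in the sequence
\[
f_{-1}(j-1),\ f_0(j-1),\ \dots,\ f_s(j-1).
\]
Then $f_s(j)-f_s(j-1)$ is $\floor{b_j}$ if this change is a rise, and $\ceil{b_j}$ if it is a fall.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), the nearest point is a monotone function of the starting point and of both ends of the interval, and none of these decreases when $n$ increases. If $b_s\geq0$, then $f_{s-1}\geq g^-_{s-1}\geq g^-_s$, so $f_s=\min(f_{s-1},g^+_s)$. The other half of (c) is symmetric.

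For (d), put $\epsilon=\ceil{b_j}-\floor{b_j}\in\{0,1\}$ and
\[
x_s=f_s(j-1),\qquad y_s=f_s(j)-\floor{b_j},\qquad [\alpha_s,\beta_s]=[g^-_s(j-1),g^+_s(j-1)].
\]
Then $x_s$ is the point of $[\alpha_s,\beta_s]$ nearest to $x_{s-1}$, and $y_s$ is the point of $[\alpha_s,\beta_s+\epsilon]$ nearest to $y_{s-1}$. We must show that $y_s-x_s$ is $0$ after a rise and $\epsilon$ after a fall. This holds for $s=0$. For $s>0$ we know inductively that $x_{s-1}\leq y_{s-1}\leq x_{s-1}+\epsilon$.

If $x_s>x_{s-1}$, then $x_s=\alpha_s\geq x_{s-1}+1\geq y_{s-1}$, so $y_s=\alpha_s$. If $x_s<x_{s-1}$, then $x_s=\beta_s$ and $y_{s-1}\geq\beta_s+1$, so $y_s=\beta_s+\epsilon$. If $x_s=x_{s-1}$, then $y_{s-1}$ lies in $[\alpha_s,\beta_s+\epsilon]$, so $y_s=y_{s-1}$.
\end{proof}

\subsection{The slice covers}

\begin{theorem}\label{thm:tower}
For every $V\in RO(G)$ and $n\in\Z$, the slice cover $P_nX$ is the homotopy limit of the zigzag
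\[
X(f_0)\to X(f_{1/2})\leftarrow X(f_1)\to\cdots\to X(f_{N-1/2})\leftarrow X(f_N)=X,
\]
in which the first term is replaced by $0$ if $n>d$. The map $P_nX\to X$ is the projection to the last term, and the map $P_{n+1}X\to P_nX$ is induced by the inequalities $f'_t\geq f_t$.
\end{theorem}

\begin{proof}
Let $T$ be the limit and $Q$ the cofiber of $T\to X$. Then $T$ is the fiber of the difference map
\[
\partial\colon\bigvee_s X(f_s)\to\bigvee_sX(f_{s-1/2}),
\]
and $\Sigma^{-1}Q$ is the fiber of the restriction $\partial_0$ of $\partial$ to the summands with $s<N$. We will show that $T\geq n$ and $Q<n$. The last assertion then follows, since there is only one map $P_{n+1}X\to P_nX$ over $X$. By Lemma~\ref{lem:Sylow} we may work at $p$, and we check the conditions of Lemma~\ref{lem:criterion}.

Since $f_t(0)=0$, the arrows $X(f_s)\to X(f_{s\pm1/2})$ are underlying equivalences. So the underlying spectra of $(T,Q)$ are those of $(X,0)$ if $n\leq d$, and those of $(0,X)$ if $n>d$. This settles $j=0$.

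Now fix $1\leq j\leq N_p$, and write $\nu=\nu_j$ and $\mu^\pm=\mu_j^\pm$. If $n>d$, restore the summand $X(f_0)$ to the source of $\partial$, and add to the target a copy of it with index $-1/2$, putting $f_{-1/2}=f_0$. This changes neither fiber.

Divide the indices $t\in\frac12\Z$ that occur into \emph{runs}: maximal sets of consecutive indices on which $f_t(j-1)$ is constant. By Lemma~\ref{lem:local}(a), the maps induced by $\partial$ and $\partial_0$ on $\pi_*\Phi^j$ and $\pi_*\Psi^j$ are direct sums over the runs. Consider the sequence
\begin{equation}\label{eq:row}
f_{-1}(j-1),\ f_0(j-1),\ f_1(j-1),\ \dots.
\end{equation}
Because $f_{s-1/2}$ is a minimum, a run begins at an integer if \eqref{eq:row} has just risen, and at a half-integer if it has just fallen. The last run contains all $t\geq j-1$. Any other run ends at an integer if \eqref{eq:row} is about to fall, and at a half-integer if it is about to rise. Call a run a \emph{peak} if it lies between a rise and a fall, and a \emph{valley} if it lies between a fall and a rise.

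By Lemma~\ref{lem:heights}(c), each $f_{s-1/2}$ is equal at $p$ to a neighboring $f_{s-1}$ or $f_s$, which then lies in the same run. So by Lemma~\ref{lem:heights}(d), all the terms of a run with $t\leq j-1$ have the same weight $w$ at $j$. We have $w=\mu^-$ if the run follows a rise, and $w=\mu^+$ if it follows a fall. In the last run, the term with $t=j-1/2$ has weight $\min(w,d_j)$, and the terms with $t\geq j$ have weight $d_j$.

Write $A_w$ for $\pi_*\Phi^j$, or for $\pi_*\Psi^j$, of a term of weight $w$. Within a run, an arrow between terms of equal weight induces an isomorphism, by Lemma~\ref{lem:local}(a). Cancelling these isomorphisms leaves the following maps, and nothing from the other runs.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\text{run}&\partial&\partial_0\\ \hline
\text{peak}&A_{\mu^-}\to0&A_{\mu^-}\to0\\
\text{valley}&0\to A_{\mu^+}&0\to A_{\mu^+}\\
\text{last, after a rise}&A_{\max(\mu^-,d_j)}\to0&A_{\mu^-}\to A_{\min(\mu^-,d_j)}\\
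\text{last, after a fall}&A_{d_j}\to A_{\min(\mu^+,d_j)}&0\to A_{\min(\mu^+,d_j)}
\end{array}
\]
The map $A_{d_j}\to A_{\min(\mu^+,d_j)}$ is an isomorphism unless $d_j>\mu^+$.

For $\Phi^j$, Corollary~\ref{cor:point} places $A_w$ in degrees $\geq w$. Thus the kernel of $\partial$ lies in degrees $\geq\mu^-\geq\nu$, and its cokernel lies in degrees $\geq\mu^+\geq\nu+1$. Hence $\pi_q\Phi^jT=0$ for $q<\nu$.

For $\Psi^j$, the group $A_w$ lies in degrees $\leq w-3$. Thus the kernel of $\partial_0$ lies in degrees $\leq\mu^--3\leq\nu-2$, and its cokernel lies in degrees $\leq\mu^+-3\leq\nu-1$. Hence $\pi_q\Psi^jQ=0$ for $q\geq\nu$.
\end{proof}

\section{The slices of \texorpdfstring{$S^V\wedge H\mR$}{a suspension}}

\subsection{A two-term complex}
The zigzags for $n$ and $n+1$ are so close that their difference is algebraic, once we untwist by the height
\[
h(j)=\sum_{1\leq i\leq j}\floor{b_i}.
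\]
For integers $s\geq0$, put
\begin{align*}
u_s(j)&=f_s(\max(j,s))-h(\max(j,s)),\\
u'_s(j)&=f'_s(\max(j,s))-h(\max(j,s)).
\end{align*}
The same $h$, the one attached to $n$, is used in both lines. Let $u_{s-1/2}=\min(u_{s-1},u_s)$ and $u'_{s-1/2}=\min(u'_{s-1},u'_s)$.

We have $u'_t\geq u_t$. Since $\floor{b_j}\leq b_j\leq b'_j\leq\floor{b_j}+1$, Lemma~\ref{lem:heights}(d) shows that $u_s$ and $u'_s$ are admissible. A minimum of admissible heights is admissible, so the next definition makes sense.

\begin{definition}
For $t=\frac12,1,\frac32,\dots,N$, let $\mB_t=\mR(u_t)/\mR(u'_t)$. Let
\[
\mB_0=\begin{cases}\mR(u_0)/\mR(u'_0)&n<d,\\ \mR(u_0)&n=d,\\ 0&n>d.\end{cases}
\]
Inclusions of subgroups of $\Q$ induce maps $\mB_s\to\mB_{s\pm1/2}$, and we define
\[
\m{\partial}\colon\bigoplus_{s=0}^N\mB_s\to\bigoplus_{s=1}^N\mB_{s-1/2},\qquad(\m{\partial}x)_{s-1/2}=x_s-x_{s-1}.
\]
\end{definition}

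\begin{theorem}\label{thm:slices}
For every $V\in RO(G)$ and $n\in\Z$,
\[
P^n_n(S^V\wedge H\mR)\simeq X(h)\otimes\fib(H\m{\partial}).
\]
If $G$ is cyclic, this is $S^W\wedge\fib(H\m{\partial})$, where
\[
W=V+\sum_{p\in\Pi}\sum_{j=1}^{N_p}\Big\lfloor\frac{\ceil{n/p^j}+1-\dim V^{\Cp{j}}}{2}\Big\rfloor\big(\lambda(p^j)-\lambda(p^{j-1})\big).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tower}, the module $X(h)^{-1}\otimes P^n_nX$ is the limit of the zigzag of cofibers of the maps
\[
\cO(f'_t-h)\to\cO(f_t-h).
\]
For $t=0$ the source is replaced by zero if $n\geq d$, and the target is replaced by zero if $n>d$. We will show that $(f'_t-h,f_t-h)$ can be replaced by $(u'_t,u_t)$. Proposition~\ref{prop:admissible} then identifies the zigzag of cofibers with the zigzag of the $H\mB_t$, and \eqref{eq:Vf} gives the formula for $W$.

Put $e_t=\min(f_t-h,u_t)$ and $e'_t=\min(f'_t-h,u'_t)$. These heights also form a map of zigzags, and we have a commutative diagram of zigzags
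\[
\begin{array}{ccccc}
\cO(f'_t-h)&\longrightarrow&\cO(e'_t)&\longleftarrow&\cO(u'_t)\\
\downarrow&&\downarrow&&\downarrow\\
\cO(f_t-h)&\longrightarrow&\cO(e_t)&\longleftarrow&\cO(u_t).
\end{array}
\]
For $t=0$ the horizontal maps are identities, so the replacements by zero cause no trouble. It suffices to show that both squares are cartesian at each $p$.

We claim that for each $t$ there is an integer $\sigma$ such that, at $p$, the heights $f_t,f'_t,u_t,u'_t$ equal $f_\sigma,f'_\sigma,u_\sigma,u'_\sigma$. Only $t=s-1/2$ needs an argument. If $b_s\geq0$, then $b'_s\geq0$ and $h(s)\geq h(s-1)$. By Lemma~\ref{lem:heights}(c), each of the four heights then weakly decreases from index $s-1$ to index $s$, and we take $\sigma=s$. If $b_s<0$, then $b'_s\leq0$ and $h(s)\leq h(s-1)$, so each weakly increases, and we take $\sigma=s-1$.

It follows that the horizontal arrows change the heights only at places $i\leq\sigma-1$, and the vertical arrows change them only at places $l\geq\sigma+1$. Each square therefore subdivides into squares whose total cofibers are invertible twists of $D_i\otimes D_l$ with $l-i\geq2$. These vanish by Lemma~\ref{lem:local}(b).
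\end{proof}

\subsection{\EM{} slices}
For the remaining statements put, at each $p$,
\[
k=\min(v_p(n),N_p),\qquad\delta_j=d_j-\nu_j.
\]
Thus $\delta_j=d_j-n/p^j$ for $j\leq k$, and $b_j=(1-\delta_j)/2$ for $1\leq j\leq N_p$.

\begin{corollary}\label{cor:EM}
If $\delta_0,\dots,\delta_k$ are all even, then $\m{\partial}$ is surjective at $p$. If they are all odd, then $\m{\partial}$ is injective at $p$. In particular, if $2\notin\Pi$ or $n$ is odd, then
\[
P^n_nX\simeq\begin{cases}X(h)\otimes H(\ker\m{\partial})&n\equiv d\pmod2,\\ \Sigma^{-1}X(h)\otimes H(\coker\m{\partial})&n\not\equiv d\pmod2.\end{cases}
\]
\end{corollary}

\begin{proof}
Work at $p$ and let $Y=\fib(H\m{\partial})$. Its only homotopy Mackey functors are $\m{\pi}_0Y=\ker\m{\partial}$ and $\m{\pi}_{-1}Y=\coker\m{\partial}$. The weight of $X(h)$ at $j$ is $\mu^-_j$, so Theorem~\ref{thm:slices} and Lemma~\ref{lem:criterion} give, for $j\geq1$,
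\[
\pi_q\Phi^jY=0\ \text{ for }q<\nu_j-\mu^-_j,\qquad\pi_q\Psi^jY=0\ \text{ for }q\geq\nu'_j-\mu^-_j.
\]
At the trivial group the cokernel vanishes, and so does the kernel unless $n=d$. We proceed by induction on $j$.

Suppose that $\delta_0,\dots,\delta_k$ are even. If $\delta_j$ is even, then $\mu^-_j=\nu_j$, so $\pi_{-1}\Phi^jY=0$. By Lemma~\ref{lem:basic}(d), the cokernel at $j$ is a quotient of the cokernel at $j-1$. If $\delta_j$ is odd, then $j>k$, so $b'_j=b_j$ is an integer. Every $u_t$ and $u'_t$ then takes the same value at $j$ as at $j-1$, and the cokernels at $j$ and $j-1$ are isomorphic.

Suppose that $\delta_0,\dots,\delta_k$ are odd, so that $n\neq d$. For $j\leq k$ we have $\nu'_j=\nu_j+1=\mu^-_j$, and for $j>k$ we have $\nu'_j=\nu_j\leq\mu^-_j$. In both cases $\pi_0\Psi^jY=0$, so the kernel at $j$ embeds in the kernel at $j-1$.

Finally, if $p$ is odd, then $d_j\equiv d$ and $n/p^j\equiv n$ modulo $2$, so $\delta_j\equiv d-n$ for all $j\leq k$. If $p=2$, the hypothesis of the last assertion forces $k=0$.
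\end{proof}

\subsection{The nonzero slices}
The $d$-slice of $X$ is never zero, since its underlying spectrum is $\Sigma^dHR$. The other slices are torsion, and the next result says which of them occur.

\begin{corollary}\label{cor:nonzero}
Let $n\neq d$. Then $(P^n_nX)_{(p)}$ is nonzero if and only if there are integers $1\leq i\leq j\leq k$ such that
\begin{enumerate}
\item[(a)] for $n<d$: $\delta_i\leq0$, and $\delta_j$ is even or $\delta_j\geq3$;
\item[(b)] for $n>d$: $\delta_i\geq3$, and $\delta_j$ is odd or $\delta_j\leq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Work at $p$ and let $Y=P^n_nX$. Its underlying spectrum is zero. If $Y$ is nonzero, let $\Cp{j}$ be the smallest subgroup on which it is nonzero. Then $\Phi^jY\simeq\Psi^jY$ is nonzero, with homotopy only in degrees $\nu_j\leq q<\nu'_j$. So $j\leq k$ and $\pi_{\nu_j}\Phi^jY\neq0$. For $j\leq k$ this group equals $\pi_{\nu_j}\Phi^jP_nX$, because $\Phi^jP_{n+1}X$ is $\nu_j$-connected. Call $j\in\{1,\dots,k\}$ \emph{live} if the group is nonzero. Then $Y$ is nonzero exactly when some $j$ is live.

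The table in the proof of Theorem~\ref{thm:tower} determines the live indices from the sequence \eqref{eq:row}.
\begin{itemize}
\item If $\delta_j$ is even, then $j$ is live exactly when there is a peak, or the last run follows a rise and $\delta_j\leq0$.
\item If $\delta_j$ is odd, then $j$ is live exactly when there is a valley, or the last run follows a fall and $\delta_j\geq3$.
\end{itemize}
Fix $j\leq k$, and assume that no pair with second entry less than $j$ satisfies the condition in the statement. It suffices to show that $j$ is live if and only if some pair $(i,j)$ satisfies it.

Let $n<d$, so that \eqref{eq:row} starts with a rise. If $\delta_s>0$ for all $1\leq s<j$, then these $b_s$ are $\leq0$ and the sequence never falls. So $j$ is live exactly when $\delta_j$ is even and $\leq0$, as required. Otherwise let $i<j$ be the least positive index with $\delta_i\leq0$. By our assumption, $\delta_s$ is odd and $\leq1$ for $i\leq s<j$. These $b_s$ are therefore nonnegative integers, and $b_i\geq1$. So the sequence weakly rises to $f_{i-1}(j-1)=b_i+\dots+b_{j-1}>0$ and then weakly falls to $0$. There is a peak, there is no valley, and the last run follows a fall. Hence $j$ is live exactly when $\delta_j$ is even or $\geq3$.

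Let $n>d$, so that \eqref{eq:row} starts with a fall. If $\delta_s\leq2$ for all $1\leq s<j$, then these $\ceil{b_s}$ are $\geq0$. So $f_s=g^+_s$ for $s<j$, and the sequence never rises. Thus $j$ is live exactly when $\delta_j$ is odd and $\geq3$. Otherwise let $i<j$ be the least positive index with $\delta_i\geq3$. By our assumption, $\delta_s$ is even and $\geq2$ for $i\leq s<j$. These $b_s$ are therefore negative, and $\ceil{b_i}\leq-1$. So the sequence weakly falls to $g^+_{i-1}(j-1)<0$ and then weakly rises to $0$. There is a valley, there is no peak, and the last run follows a rise. Hence $j$ is live exactly when $\delta_j$ is odd or $\leq0$.
\end{proof}

\section{Some towers for cyclic \texorpdfstring{$p$}{p}-groups}

Let $G=\Cp{N}$. With only one prime in play, Lemma~\ref{lem:heights}(c) lets us drop the half-integer terms. The zigzag then has an arrow $X(f_{s-1})\to X(f_s)$ when $b_s\geq0$, and an arrow in the other direction when $b_s\leq0$.

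\begin{corollary}\label{cor:spheres}
Let $0\leq r\leq N$.
\begin{enumerate}
\item[(a)] If $n\leq d$, $b_s\leq0$ for $s\leq r$, and $b_s\geq0$ for $s>r$, then $P_nX\simeq S^{V(f_r)}\wedge H\mR$.
\item[(b)] If $n>d$, $b_s\geq0$ for $s\leq r$, and $b_s\leq0$ for $s>r$, then $P^{n-1}X\simeq S^{V(f_r)}\wedge H\mR$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), all arrows point away from $X(f_r)$, which is therefore the limit. In (b), they all point toward it, so the full zigzag has limit $X(f_0)\times_{X(f_r)}X$. Replacing the first term by zero amounts to taking the fiber of the projection to $X(f_0)$. This gives the fiber of $X\to X(f_r)$.
\end{proof}

If $V$ is a trivial representation and $n>d\geq0$, then $b_j$ is nonincreasing for $1\leq j\leq N$, so (b) applies. This accounts for the shape of the towers in \cite{Yarnall}.

Part (a) recovers the towers of \cite{HHRsusp}. Let $p$ be odd and $R=\Z_{(p)}$. Allowing for the shift between the two filtrations, take $V=1+m\lambda(1)$ and $n=2l+1$ with $0\leq l\leq m$. Then $b_j=\nu_j/2>0$, and $\floor{b_j}$ counts the positive odd multiples of $p^j$ less than $n$. So $P_nX=X(h)$, and $V(h)$ has the same fixed point dimensions as
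\[
1+(m-l)\lambda(1)+\lambda(1)+\lambda(3)+\dots+\lambda(2l-1).
\]
The complex $\m{\partial}$ reduces to $\mB_0$. For $l<m$ we have $u_0=0$ and $u'_0(j)=\min(j,k)$, so $\mB_0(j)=\Z/p^{\min(j,k)}$. This is the Mackey functor found in \cite{HHRsusp}.

We end with an example showing that both terms in Theorem~\ref{thm:slices} are needed at the prime $2$. Let $G=C_8$, $R=\Z$, $n=4$ and
\[
V=2+3\lambda(1)-2\lambda(2)+\lambda(4).
\]
Then $(d_0,\dots,d_3)=(6,0,4,2)$, while $b=(\frac32,-1,0)$ and $b'=(2,-\frac12,0)$. We find $h=f_0$ and $W=2+2\lambda(1)$. The heights, listed for $j=0,\dots,3$, are as follows.
\[
\begin{array}{c|c|c|c|c}
s&f_s&f'_s&u_s&u'_s\\ \hline
0&(0,1,0,0)&(0,2,1,1)&(0,0,0,0)&(0,1,1,1)\\
1&(0,0,-1,-1)&(0,0,0,0)&(-1,-1,-1,-1)&(-1,-1,0,0)\\
2,3&(0,0,0,0)&(0,0,0,0)&(0,0,0,0)&(0,0,0,0)
\end{array}
\]

Thus $\mB_0$ has values $(0,\Z/2,\Z/2,\Z/2)$, the functors $\mB_{1/2}=\mB_1=\mB_{3/2}$ have values $(0,0,\Z/2,\Z/2)$, and the other $\mB_t$ vanish. The map $\mB_0\to\mB_{1/2}$ is zero, because $u_0\geq u'_1$. All these functors vanish at the trivial group, so suspension by $\lambda(1)$ has no effect on them, and
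\[
P^4_4(S^V\wedge H\mZ)\simeq\Sigma^2H\mB_0\vee\Sigma H\mB_1.
\]

This slice is not of the form $S^U\wedge H\mM$ for any $U\in RO(C_8)$ and any Mackey functor $\mM$. If it were, each summand would be the $U$-fold suspension of an \EM{} spectrum. By Lemma~\ref{lem:basic}(a) and (b), restricting the first summand to $C_2$ would give $\dim U^{C_2}=2$, and restricting the second to $C_4$ would give $\dim U^{C_4}=1$. But these two dimensions have the same parity for every virtual representation of $C_8$.

\end{document}
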